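# Sharp dispersive decay for the linearized Vlasov–Poisson system around rough radial equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $t^{-3/2}$ decay in $L^\infty(\mathbb R^3)$ for the Green function of the linearized Vlasov–Poisson system, and for the electric field of neutral data, under a shape condition on the radial equilibrium that requires no continuity. The condition holds for every bounded, compactly supported, unimodal profile, including the Fermi ball. We also extend the pointwise wave–damping theorems of Li, Nguyen and Xue from boundary vanishing orders $\gamma\ge1$ to all $\gamma>0$, with stronger spatial weights and two derivatives on the data instead of eleven. Some shape condition is necessary: the rate fails for a smooth equilibrium supported in two shells.

## 1. Introduction

An *equilibrium* is a bounded measurable function $f^0(v)=F(|v|)\ge0$ on $\mathbb R^3$ with mass one. We study
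$$\partial_th+v\cdot\nabla_xh+E\cdot\nabla_vf^0=0,\qquad E=\mathcal P\rho,\quad \mathcal P=\nabla\Delta^{-1},\quad \rho=\int h\,dv,\qquad h(0)=h_{\rm in}.$$
Integration along characteristics gives
$$\rho=\rho_{\rm f}+K*\rho,\qquad \rho_{\rm f}=\int h_{\rm in}(x-tv,v)\,dv,\qquad K=-t^{-2}f^0(x/t).$$
Here $*$ is space-time convolution of functions supported in $t\ge0$. For rough $f^0$ this Volterra equation defines the solution.

Since $\|K^{*n}(t)\|_1\le t^{2n-1}/(2n-1)!$, the Green function $G=\sum_{n\ge1}K^{*n}$ is well defined, and $\rho=\rho_{\rm f}+G*\rho_{\rm f}$. If $f^0$ is supported in $|v|\le\Upsilon$, then $G$ is supported in $|x|\le\Upsilon t$. We write
$$\mathsf w(t,x)=\frac{\langle t\rangle}{\langle t,x\rangle},\qquad \mathcal Q=\iint h_{\rm in},\qquad \|h_{\rm in}\|=\sum_{|\alpha|\le2}\sup_{x,v}\,\langle x\rangle^6\langle v\rangle^{10}|\partial_v^\alpha h_{\rm in}|.$$

### Previous results

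Bedrossian, Masmoudi and Mouhot [1] split the field near a Maxwellian into a dispersive wave and a Landau-damped part. Han-Kwan, T. Nguyen and Rousset [3] proved $\|G(t)\|_\infty\lesssim t^{-3/2}$ for a class of analytic equilibria; see also [5]. T. Nguyen [7] treated $C^4$ radial equilibria that are positive on $\mathbb R^3$, or positive on a ball and vanishing to order at least four at its boundary. He obtained $L^\nu$ decay of the wave for $2\le\nu<\infty$.

For compact support, the best result I know is due to Li, Q.-H. Nguyen and Xue [6, Theorems 1.1 and 1.2]. Their hypotheses are:

- $f^0$ is smooth and positive in a ball or a shell;
- at each edge $a$, $F(u)$ equals $|u-a|^{\gamma_a}$ times a smooth positive function, with $1\le\gamma_a<\infty$;
- $\mathcal Q=0$, and $h_{\rm in}$ has eleven derivatives in $(x,v)$ bounded by $C\langle x,v\rangle^{-17}$.

They prove $|G|\lesssim t^{-3/2}$ for $t\ge1$ and $|E|\lesssim\langle t\rangle^{-3/2}\mathsf w^3$, together with bounds for the damped parts that resolve the fronts $|x|=at$.

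### New results

**Condition (U).** There are $u_0>0$ and $A\ge1$ such that $\{|v|<u_0\}$ and $\{|v|>u_0\}$ both carry positive mass, and
$$F(u)\le AF(u')\quad\text{for }0<u\le u'\le u_0,\tag{U1}$$
$$\operatorname{Var}_{w\in[u,\infty)}\big(w^3F(w)\big)\le Au^3F(u)\quad\text{for }u\ge u_0.\tag{U2}$$

Every compactly supported equilibrium whose profile is first nondecreasing and then nonincreasing satisfies (U): take $u_0$ just below the outer edge. This allows jumps and any rate of vanishing, including infinite order. All equilibria of [6] satisfy (U) with the same choice of $u_0$. So does any $F$ that is locally bounded below and has $u^3F$ eventually nonincreasing, such as the Maxwellian. On $[0,u_0]$ the profile need only be measurable.

**Theorem A.** Assume (U). Then $\|G(t)\|_\infty\le Ct^{-3/2}$ for $t\ge1$, and for $t\ge0$,
$$\|E(t)\|_\infty\le C\langle t\rangle^{-3/2}\|h_{\rm in}\|+C\langle t\rangle^{-1}|\mathcal Q|.\tag{1}$$
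If moreover $f^0$ has compact support and $\mathcal Q=0$, then
$$|E(t,x)|\le C\langle t\rangle^{-3/2}\,\mathsf w^3\,\|h_{\rm in}\|.\tag{2}$$

The bound (2) implies the $L^\nu$ and weak $L^1$ estimates of [6]. If $\mathcal Q=0$ and $\nabla f^0$ is bounded, integrating (1) along characteristics gives uniform scattering at rate $t^{-1/2}$.

The wave–damping decomposition needs some regularity, but only upper bounds at the edges.

**Condition (V).** The function $f^0$ is positive and $C^5$ in the shell $\kappa<|v|<1$, or in the ball $|v|<1$ (then $\kappa=0$), and vanishes elsewhere. Near each edge $a\in\{\kappa,1\}\setminus\{0\}$, for some $\gamma_a>0$,
$$|F^{(j)}(u)|\le C|u-a|^{\gamma_a-j},\qquad 0\le j\le5.$$

We use the decomposition of [6]. Put $k=|\xi|$ and $k_*^2=\int f^0(1-|v|^2)^{-1}dv$. For $k<k_*$ the function
$$\mathscr D(\tau,k)=1-\int\frac{f^0\,dv}{\tau^2-k^2|v|^2}$$
has exactly one zero $\tau_*(k)>k$. Let $\varrho(k)=1/\partial_\tau\mathscr D(\tau_*,k)$. By the implicit function theorem both are smooth in $k^2$, with $\tau_*(0)=1$ and $\varrho(0)=1/2$. Fix $\vartheta\in C_c^\infty(0,\infty)$ equal to one near $k_*$, and put $\chi_\ell=(1-\vartheta)1_{k<k_*}$. Define
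$$\widehat G_{\rm wave}=-2\chi_\ell\varrho\sin(t\tau_*)+\vartheta\widehat G,\qquad G_{\rm LD}=G-G_{\rm wave},$$
$$\mathfrak m=1-\vartheta-2\chi_\ell\varrho/\tau_*,\qquad E_{\rm LD}=\mathcal P\big(\mathfrak m(D)\rho_{\rm f}+G_{\rm LD}*\rho_{\rm f}\big),\qquad E_{\rm wave}=E-E_{\rm LD}.$$

**Theorem B.** Assume (V), and let $\mathfrak f_a=1+\langle t\rangle/\langle|x|-at\rangle$. For every $N$, and without neutrality,
$$|G_{\rm LD}|\le C_N\big(\langle t\rangle^{-6}+t^{-2}1_{\{\kappa t\le|x|\le t\le1\}}\big)\,\mathsf w^N\sum_a\mathfrak f_a^{(4-\gamma_a)_+},\tag{3}$$
$$|E_{\rm LD}|\le C\langle t\rangle^{-4}\,\mathsf w^6\sum_a\Big(\mathfrak f_a^{(2-\gamma_a)_+}+1_{\{\gamma_a=2\}}\log\mathfrak f_a\Big)\|h_{\rm in}\|.\tag{4}$$
If (U) also holds, then $|G_{\rm wave}|\le C_N\langle t\rangle^{-3/2}\mathsf w^N$, and $E_{\rm wave}$ satisfies (2) when $\mathcal Q=0$.

In [6], (3) has the weight $\mathsf w^6$ and (4) has the weight $\mathsf w^4$. Thus Theorems A and B contain Theorems 1.1 and 1.2 of [6], with weaker hypotheses on both the equilibrium and the data.

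**Theorem C.** (a) For every compactly supported equilibrium, $\limsup_{t\to\infty}t^{3/2}\|G(t)\|_\infty>0$.

(b) There is a $C_c^\infty$ equilibrium with $\limsup_{t\to\infty}t^{4/3}\|G(t)\|_\infty>0$.

**Corollary D.** Theorem A, including (2), holds for the linearized relativistic Vlasov–Poisson system around every nonzero, bounded, integrable, radially nonincreasing momentum profile. The data norm is applied to the push-forward of the data to the velocity variable.

The relativistic results of [6] concern particular profiles with power tails. Smooth relativistic equilibria are also treated in [4]. I do not claim that (U) is necessary, and for unbounded support it does not contain the whole class of [7].

### Method and credit

The proof of Theorem A rests on an exact one-dimensional integral formula for $G$ (Proposition 3), in the spirit of the Cagniard–de Hoop method. It is a global version of the integration in $k$ at fixed phase velocity, which [6] uses near $k_*$ with error terms.

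The second ingredient is to remove the velocity tail on which the damping is weak. What remains has a real phase with a convexity property, and the tail becomes a rough amplitude.

The convexity computation and the use of holomorphy for $|x|\ll t$ are adapted from [6]. Moving derivatives onto the free density goes back to [1, 7].

Constants depend only on $f^0$, on fixed auxiliary functions and on indicated exponents. Condition (U) is assumed in Sections 2–6.

## 2. The dispersion function

Let $g\in L^1(\mathbb R^3)$ be real and radial, let $\Im s<0$, and write $\zeta=1/s=p+i\eta$. Put
$$W_g(s)=\int\frac{g(v)\,dv}{s^2-|v|^2},\qquad H_g(\zeta)=s^2W_g(s)=\int\frac{g(v)\,dv}{1-\zeta^2|v|^2}.$$
On the real axis these symbols denote nontangential limits. By the Plemelj formula, $\Im W_g(s)=2\pi^2s\,g|_{|v|=s}$ for a.e. $s>0$.

For $g=f^0$ we drop the subscript. Then
$$W(s)=\frac1\pi\int_{\mathbb R}\frac{\beta(u)\,du}{s-u},\qquad H(\zeta)=\frac1\pi\int_{\mathbb R}\frac{b(u)\,du}{u-\zeta},$$
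where $\beta(u)=2\pi^2uF(|u|)$ and $b(u)=2\pi^2u^{-3}F(1/|u|)$. Both $F$ and $u^3F$ are bounded. By M. Riesz's theorem on the Hilbert transform, $W$ and $H$ lie in $L^\nu(\mathbb R)$ for all $1<\nu<\infty$.

For $\Im s<0$, $\Im W$ has the sign of $\Re s$, and $W<0$ when $\Re s=0$. So $W$ omits $[0,\infty)$ and has a holomorphic square root $q$ with $\Im q>0$. Since $|s^2-u^2|\ge|\Im s|^2$,
$$|q(s)|\le|\Im s|^{-1},\qquad q(-\bar s)=-\overline{q(s)}.\tag{5}$$
For $p,\eta>0$, the function $\Omega(\zeta)=sq(s)$ is the principal square root of $H(\zeta)$.

**Lemma 1.** On bounded subsets of the quadrant $p,\eta>0$,
$$\Im\Omega\gtrsim p\eta(1+|\Omega|),\qquad \eta/|\zeta|\lesssim|H|\lesssim1+\log(|\zeta|/\eta).$$

*Proof.* Let $D=\int|v|^2|1-\zeta^2|v|^2|^{-2}f^0dv$. Then $D\gtrsim1$ and $\Im H=2p\eta D$. If $|1-\zeta^2u^2|<1/2$, then $|\zeta u|^2>|1-\zeta^2u^2|$. Hence $|H|\le2+|\zeta|^2D\lesssim D$, and
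$$\Im\Omega\ge\frac{\Im H}{2|\Omega|}\gtrsim p\eta\sqrt D\gtrsim p\eta(1+|\Omega|).$$
The lower bound on $H$ follows from $\Im(\zeta H)=\frac\eta2\sum_\pm\int|1\pm\zeta|v||^{-2}f^0dv\gtrsim\eta$.

For the upper bound use $|1-\zeta^2u^2|\ge|1-\zeta u|=|s-u|/|s|$. Speeds outside $[|s|/2,2|s|]$ contribute at most 2. Since $u^3F$ is bounded, the others contribute at most $C\int_{|s|/2}^{2|s|}|s-u|^{-1}du\lesssim1+\log(|\zeta|/\eta)$. ∎

**Removing the tail.** Put $p_0=1/u_0$, $c_0=\int_{|v|<u_0}f^0$ and $V(p)=\operatorname{Var}_{(0,p]}b$. The limit $b(0+)$ exists by (U2), and it vanishes because the mass is finite. Therefore
$$b\le V\le Ab\quad\text{on }(0,p_0].\tag{6}$$
For $0<\varepsilon\le1$ let $p_\varepsilon=\sup\{p<p_0:V(p)<\varepsilon\}$. Write $H=H^\sharp_\varepsilon+H^\flat_\varepsilon$, where $H^\sharp_\varepsilon$ is the contribution of $|v|<1/p_\varepsilon$. On $(0,p_\varepsilon)$ the function $H^\sharp_\varepsilon$ is real and at least $c_0$.

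The function $H^\flat_\varepsilon$ is the Cauchy integral of $b1_{|p|<p_\varepsilon}$, whose supremum and total variation are $O(\varepsilon)$. Let $\Delta_\theta$ denote the difference with step $\theta>0$. Riesz's theorem gives
$$\|H^\flat_\varepsilon\|_{\nu}\lesssim_\nu\varepsilon,\qquad\|\Delta_\theta H^\flat_\varepsilon\|_{\nu}\lesssim_\nu\varepsilon\theta^{1/\nu},\qquad\|H^\sharp_\varepsilon\|_\nu\lesssim_\nu1\qquad(1<\nu<\infty).\tag{7}$$

**Lemma 2.** For every finite $\nu$, we have $\Omega^{\pm1}\in L^\nu(0,p_0)$ and $\Lambda:=1+|q|+1/\Im q\in L^\nu(0,u_0)$.

*Proof.* Only the reciprocals need proof. Let $\varepsilon$ be small. If $p<p_0$ and $|H(p)|<\varepsilon/A$, then $V(p)<\varepsilon$ by (6), so $|H^\flat_\varepsilon(p)|\ge c_0/2$. By (7), these points have measure $O_\nu(\varepsilon^\nu)$ for every $\nu$. This proves the first claim.

Next let $u_\varepsilon=\sup\{u<u_0:\beta(u)<\varepsilon\}$. By (U1), $\beta\le A\varepsilon$ on $(0,u_\varepsilon)$. So the contribution $W^\flat$ of $|v|<u_\varepsilon$ to $W$ has $L^\nu$ norm $O(\varepsilon)$. On $(0,u_\varepsilon)$,
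$$W-W^\flat\le-c_1,\qquad c_1=\int_{|v|>u_0}|v|^{-2}f^0\,dv>0.$$
If $0<s<u_0$ and $\operatorname{dist}(W(s),[0,\infty))<\varepsilon$, then $s\le u_\varepsilon$ and $|W^\flat(s)|\ge c_1/2$. These points again have measure $O_\nu(\varepsilon^\nu)$. We conclude with
$$\operatorname{dist}(W,[0,\infty))\le|q^2-(\Re q)^2|\le2|q|\,\Im q.\qquad∎$$

## 3. An exact formula

Let $(g_1,g_2)$ be either $(f^0,f^0)$ or a pair of real radial functions in $C_c^\infty(\mathbb R^3\setminus\{0\})$. Put
$$K_g=-t^{-2}g(x/t),\qquad\Gamma=K_{g_1}*K_{g_2}*(\delta_0+G),\qquad\Pi=W_{g_1}W_{g_2}.$$
In the first case $\Gamma=G-K$. Under $p=1/s$,
$$\frac\Pi q\,|ds|=p\,\mathfrak h(p)\,\Omega^m\,|dp|,\qquad(\mathfrak h,m)=(1,3)\ \text{ or }\ (H_{g_1}H_{g_2},-1).\tag{8}$$
The function $\mathfrak h$ is bounded and holomorphic in the upper half-plane and smooth on $\mathbb R$. From now on $r=|x|$ and $\lambda=r/t$.

**Proposition 3.** For $t>0$ and a.e. $x$,
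$$\Gamma(t,x)=\frac1{4\pi^2r}\,\Re\int_0^\infty\frac{\Pi(s)}{q(s)}\Big(e^{i(st+r)q(s)}-e^{i|st-r|q(s)}\Big)ds.\tag{9}$$

*Proof.* For $n\ge2$, the function $P_n=K_{g_1}*K_{g_2}*K^{*(n-2)}$ is homogeneous of degree $2n-4$. Thus $P_n=(-1)^nt^{2n-4}g(x/t)$ for a radial $g\in L^1$, and
$$\widehat P_n=(-1)^nt^{2n-2}\int g(v)\frac{\sin(tk|v|)}{k|v|}\,dv.$$
Its Laplace transform at $z=iks$ is $k^{-2n}W_g^{(2n-2)}(s)$. The same computation with $n=1$ shows that $K_{g_j}$ has transform $k^{-2}W_{g_j}$. Hence $W_g^{(2n-2)}=\Pi W^{n-2}$.

Apply Taylor's formula from infinity along a vertical ray. For a.e. $\lambda>0$,
$$W_g(\lambda)=\int_\lambda^{\lambda-i\infty}\frac{(s-\lambda)^{2n-3}}{(2n-3)!}\,\Pi W^{n-2}\,ds.$$
The passage to the real endpoint is justified by the logarithmic bound in Lemma 1. Taking imaginary parts recovers $g$, and gives
$$P_n=\frac{(-1)^n}{2\pi^2r}\,\Im\int_\lambda^{\lambda-i\infty}\frac{(st-r)^{2n-3}}{(2n-3)!}\,\Pi W^{n-2}\,ds.$$
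On the ray, $|(st-r)q|\le t$ by (5), and $(s-\lambda)\Pi$ is integrable. We may therefore sum in $n$:
$$\Gamma=\frac1{2\pi^2r}\,\Im\int_\lambda^{\lambda-i\infty}\frac\Pi q\,\sin\big((st-r)q\big)\,ds.\tag{10}$$

We use three standard facts [2, Chapter II]. A holomorphic function with values in a half-plane belongs to the Smirnov class. This class is an algebra containing the bounded holomorphic functions. A member of it with integrable boundary values belongs to the Hardy space $\mathcal H^1$. By Lemma 2, (5) and (8), it follows that $\Pi/q\in\mathcal H^1(\Im s<0)$.

By (5) and $\Im q>0$, we have $|e^{\pm i(st-r)q}|\le e^t$ on the quadrant $\pm(\Re s-\lambda)\ge0$, $\Im s<0$. Expand the sine in (10). By Cauchy's theorem for $\mathcal H^1$ functions, we may move the ray to $[\lambda,\infty)$ for the plus sign and to $(-\infty,\lambda]$ for the minus sign. This gives
$$\Gamma=-\frac1{4\pi^2r}\,\Re\int_{\mathbb R}\frac\Pi q\,e^{i|st-r|q}\,ds.$$
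Folding $s<0$ onto $s>0$ with the symmetry in (5) proves (9). ∎

As a check, the Poisson equilibrium has $q=1/(s-i)$. Then (10) gives $G=-t\sin t/(\pi^2(t^2+r^2)^2)$, which is the inverse transform of the known $\widehat G=-e^{-kt}\sin t$.

## 4. The main oscillatory integral

We need a van der Corput lemma for rough amplitudes. In norms of $\Delta_\theta B$ over $J$, both points are required to lie in $J$.

**Lemma 4.** Let $J$ be a bounded interval, $p_*\in\bar J$, $N>0$, and let $\Phi$ be real. Suppose that
$$\Big|\int_{J'}e^{i\Phi}\Big|\le\frac1{N\operatorname{dist}(J',p_*)}\quad\text{for all intervals }J'\subset J.$$
If $|B|\le1$ and $\|\Delta_\theta B\|_{L^{3/2}(J)}\le\theta^{2/3}$ for all $\theta>0$, then $|\int_Je^{i\Phi}B|\lesssim N^{-1/2}$.

*Proof.* The set $|p-p_*|\le N^{-1/2}$ contributes at most $2N^{-1/2}$. Let $d=2^jN^{-1/2}$ with $j\ge0$, and let $J_d$ be a component of $J\cap\{d\le|p-p_*|<2d\}$. Put $\theta=1/(Nd)\le d$.

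Cut $J_d$ into consecutive cells $C_i$ of length $\theta$ and one shorter remainder. Let $B_i$ be the mean of $B$ on $C_i$. By Hölder's inequality,
$$\sum_i\int_{C_i}|B-B_i|+\theta\sum_i|B_{i+1}-B_i|\le\frac1\theta\iint_{\substack{p,p'\in J_d\\|p-p'|\le2\theta}}|B(p)-B(p')|\lesssim d^{1/3}\theta^{2/3}.$$
The partial sums of $\int_{C_i}e^{i\Phi}$ are at most $\theta$ in modulus. Summation by parts bounds the integral over $J_d$ by $C(\theta+d^{1/3}\theta^{2/3})\lesssim2^{-j/3}N^{-1/2}$. Sum in $j$. ∎

**Proposition 5.** For each integer $m$,
$$\Big|\int_I\Omega^m\,e^{it|1-\lambda p|\Omega}\,dp\Big|\lesssim_m t^{-1/2},$$
uniformly in $t>0$, $\lambda\in\mathbb R$ and intervals $I\subset(0,p_0)$.

*Proof.* Put $\ell(p)=|1-\lambda p|$. First suppose that $\mu\le\ell\le2\mu$ on $I$ for some $\mu>0$, so that $\ell$ is affine there. Let $T=t\mu$ and $L=\min(1,\mu/|\lambda|)$; then $|I|\lesssim L$. We shall prove
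$$\Big|\int_I\Omega^me^{it\ell\Omega}\,dp\Big|\lesssim L^{3/4}T^{-1/2}.\tag{11}$$

This suffices, by dyadic decomposition in $\ell$. If $|\lambda|p_0\le1/2$, only $\mu\sim1$ occurs. Otherwise $\mu\lesssim|\lambda|$, and
$$\sum_\mu(\mu/|\lambda|)^{3/4}(t\mu)^{-1/2}\lesssim(t|\lambda|)^{-1/2}\lesssim t^{-1/2}.$$

By Lemma 2 and Hölder's inequality, $\int_I|\Omega|^j\lesssim_jL^{3/4}$ for every integer $j$. Since $\Im\Omega\ge0$, we may assume $T\ge1$.

**Step 1: splitting by the amount of damping.** For integers $1\le n\le T^{1/2}$, let
$$I_n=\{p\in I:\ n-1\le TV(p)<n\}.$$
These are intervals. On the rest of $I$, (6) gives $t\ell\,\Im\Omega\ge Tb/(2|\Omega|)\gtrsim T^{1/2}/|\Omega|$. Since $e^{-y}\le1/y$, that part contributes at most $CT^{-1/2}\int_I|\Omega|^{m+1}$, which is acceptable.

On $I_n$ remove the tail with $\varepsilon=n/T$. Write $X=H^\sharp_\varepsilon$ and $H^\flat=H^\flat_\varepsilon$. Let $Y$ be obtained from $H^\flat$ by truncating its real part to $[-c_0/2,c_0/2]$. Then
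$$\Im Y=b,\qquad|Y|\le|H^\flat|,\qquad|\Delta_\theta Y|\le|\Delta_\theta H^\flat|.$$
Put $\tilde\Omega=\sqrt{X+Y}$. Then $\Im\tilde\Omega\ge0$, $|\tilde\Omega|^2\sim X$, and $\tilde\Omega=\Omega$ unless $|H^\flat|>c_0/2$. By (7) and Hölder's inequality, replacing $\Omega$ by $\tilde\Omega$ on $I_n$ costs at most
$$C\int_{I_n}|H^\flat|^2\big(|\Omega|^m+|\tilde\Omega|^m\big)\lesssim(n/T)^2L^{3/4}.$$
The sum of these errors over $n\le T^{1/2}$ is $O(L^{3/4}T^{-1/2})$. It remains to estimate
$$\int_{I_n}e^{it\phi}B\,dp,\qquad\phi=\ell\sqrt X,\qquad B=\tilde\Omega^me^{iZ},\qquad Z=t\ell\big(\sqrt{X+Y}-\sqrt X\big).$$

**Step 2: convexity.** On $[0,p_\varepsilon)$ we have $X(p)=\int(1-pu)^{-1}d\sigma(u)$, where $\sigma$ is the symmetrized distribution of the speeds below $1/p_\varepsilon$. These include all speeds below $u_0$. Differentiation and the Cauchy–Schwarz inequality give
$$X(0)\le1,\qquad X'\ge0,\qquad X''\gtrsim1,\qquad2X'^2\le XX''.\tag{12}$$
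Split $I_n$ into the intervals
$$J=\{p\in I_n:\ M\le X'(p)+1/L<2M\},\qquad M=2^j/L,\quad j\ge0.$$
Write $y\lessapprox y'$ if $y\le C_\delta M^\delta y'$ for every $\delta>0$. We claim that
$$X\lessapprox1\ \text{ on }J,\qquad|J|\lessapprox1/M.\tag{13}$$
Suppose $p\in J$ and $X(p)\ge2$. Choose $p'\in[0,p)$ with $X(p')=X(p)/2$. By (7), $(p-p')X(p)^\nu\lesssim_\nu1$. Convexity gives
$$2M\ge X'(p)\ge\frac{X(p)}{2(p-p')}\gtrsim_\nu X(p)^{\nu+1}.$$
This proves the first claim. The second follows from $M|J|\le\int_JX'+|J|/L\lessapprox1$.

**Step 3: the phase.** Let $y=X^{-1/2}$. Then $\phi'=X\Theta$, where
$$\Theta=\ell'y-\ell y'=y\Big(\ell'+\frac{\ell X'}{2X}\Big).$$
By (12) and (13),
$$\Theta'=-\ell y''\ge\tfrac18\,\ell X^{-3/2}X''\gtrapprox\mu(1+X')^2.$$
So $\Theta$ is increasing, and $\Theta'\gtrapprox\mu M^2$ wherever $1+X'\ge c_0M/4$.

At any other point of $J$ we have $M>4$ and $1/L>3M/4>1$. There $|\ell'|=\mu/L>3\mu M/4$, while $\ell X'/(2X)\le\mu M/4$. Hence $|\Theta|\gtrapprox\mu M$ at such a point.

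Choose $p_*\in\bar J$ with $\Theta\le0$ to its left and $\Theta\ge0$ to its right. If a point of the second kind lies between $p_*$ and $p$, use monotonicity and $|J|\lessapprox1/M$. Otherwise integrate $\Theta'$. In both cases
$$|\Theta(p)|\gtrapprox\mu M^2|p-p_*|.$$
On each side of $p_*$, the function $1/\phi'$ is the product of the monotone functions $1/X\le1/c_0$ and $1/\Theta$. One integration by parts gives
$$\Big|\int_{J'}e^{it\phi}\Big|\lessapprox\frac1{TM^2\operatorname{dist}(J',p_*)}\qquad(J'\subset J).\tag{14}$$

**Step 4: the amplitude.** On $J$ we have $\Im Z\ge Tb/(2|\tilde\Omega|)\gtrapprox n-1$. Hence $|e^{iZ}|\lessapprox n^{-3}$.

Consider $\Xi(X,Y)=\sqrt{X+Y}-\sqrt X$ on the convex set $X\ge c_0$, $\Re Y\ge-c_0/2$. It satisfies $|\partial_Y\Xi|\lesssim1$ and $|\Xi|+|\partial_X\Xi|\lesssim|Y|$. On $J$ we also have $|\Delta_\theta X|\le2M\theta$ and $|\Delta_\theta\ell|\le\mu M\theta$. Therefore
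$$|\Delta_\theta Z|\lesssim T|\Delta_\theta H^\flat|+TM\theta|H^\flat|,\qquad|\Delta_\theta\tilde\Omega^m|\lessapprox|\Delta_\theta H^\flat|+M\theta.$$
By (7), (13) and Hölder's inequality, $\|H^\flat\|_{L^{3/2}(J)}\lessapprox M^{-2/3}n/T$. Only $\theta\le|J|\lessapprox1/M$ matters, so
$$\|\Delta_\theta Z\|_{L^{3/2}(J)}+\|\Delta_\theta\tilde\Omega^m\|_{L^{3/2}(J)}\lessapprox n\theta^{2/3}+nM^{1/3}\theta\lessapprox n\theta^{2/3}.$$
Since $|\Delta_\theta e^{iZ}|\le\sup_J|e^{iZ}|\,|\Delta_\theta Z|$, we obtain
$$|B|\lessapprox n^{-2},\qquad\|\Delta_\theta B\|_{L^{3/2}(J)}\lessapprox n^{-2}\theta^{2/3}.$$

Lemma 4 and (14) now give $|\int_Je^{it\phi}B|\lesssim n^{-2}M^{-3/4}T^{-1/2}$. Summing over $n$ and over $M=2^j/L$ proves (11). ∎

## 5. Decay of the kernels

**Proposition 6.** For $t\ge1$, $\|\Gamma(t)\|_\infty\lesssim t^{-3/2}$ and $\|\mathcal P\Gamma(t)\|_\infty\lesssim t^{-1}$.

*Proof.* For the first bound we show that the real part of the integral in (9) is $O(rt^{-3/2})=O(\lambda t^{-1/2})$.

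*The range $s<u_0$.* The real part of the integrand equals
$$-\int_{|st-r|}^{st+r}\Im\big(\Pi e^{iyq}\big)\,dy.$$
Since $\Im W$ and $\Im W_{g_j}$ are $O(s)$, we have $|\Im\Pi|\lesssim s\Lambda^2$ and $|\Re q|=|\Im W|/(2\Im q)\lesssim s\Lambda$. Also $|e^{iyq}|\le e^{-y/\Lambda}$. Hence $|\Im(\Pi e^{iyq})|\lesssim s\Lambda^C\langle y\rangle^{-5}$ for a fixed $C$.

Using $s\lesssim t^{-1}\langle r\rangle\langle st-r\rangle$, we bound the displayed expression by a constant times
$$s\Lambda^C\min(1,r)\langle st-r\rangle^{-4}\lesssim\lambda\,\Lambda^C\langle st-r\rangle^{-3}.$$
By Lemma 2 and Cauchy–Schwarz, its integral over any subset of $(0,u_0)$ is $O(\lambda t^{-1/2})$.

By (8), the integrand in the variable $p$ is
$$p\,\mathfrak h\,\Omega^m\mathcal D,\qquad\mathcal D=e^{it(1+\lambda p)\Omega}-e^{it|1-\lambda p|\Omega}.$$
Proposition 5 and one integration by parts give
$$\Big|\int_0^{\bar p}p\,\mathfrak h\,\Omega^m\mathcal D\,dp\Big|\lesssim\bar p\,t^{-1/2}\qquad(0<\bar p\le p_0).\tag{15}$$
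Taking $\bar p=p_0$ settles the case $\lambda\ge\lambda_0$, for any fixed $\lambda_0>0$.

*The case $\lambda<\lambda_0$.* By Lemma 2 we can fix $p_1>p_0$ at which $\Omega$ has a finite nontangential limit with positive imaginary part. The range $p>p_1$ was treated above.

By Lemma 1, if $C_0$ is large and then $\lambda_0$ is small, we have
$$\Im\big((1+\lambda'\zeta)\Omega\big)\ge\tfrac34\Im\Omega-\lambda\eta|\Omega|\ge\tfrac12\Im\Omega\qquad(|\lambda'|\le\lambda)$$
in the triangle with vertices $C_0\lambda$, $p_1$ and $p_1+i(p_1-C_0\lambda)$. So $\mathcal D$ extends holomorphically to this triangle, with
$$|\mathcal D|\le2\min(1,r|\zeta\Omega|)\,e^{-t\Im\Omega/2}.$$
The interval $(0,C_0\lambda)$ contributes $O(\lambda t^{-1/2})$ by (15). As in Section 3, $\zeta\mathfrak h\Omega^m\in\mathcal H^1$, so we may replace the base of the triangle by its other two sides.

On the vertical side $\Omega^{\pm1}$ is bounded and $\Im\Omega\gtrsim1$. This side contributes $O(re^{-ct})$.

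On the slanted side $p=C_0\lambda+\eta$. Lemma 1 gives $|\Omega|^m+|\Omega|^{m+1}\lesssim(p/\eta)^{1/2}$ there. This side therefore contributes at most
$$C\int_0^\infty p^{3/2}\eta^{-1/2}\min(1,rp)\,e^{-ctp\eta}\,d\eta.$$
If $\lambda\le t^{-1/2}$, this is bounded by
$$Cr\int_0^\infty(t^{-1/2}+\eta)^{5/2}\eta^{-1/2}e^{-ct\eta^2}d\eta\lesssim rt^{-3/2}.$$
If $\lambda\ge t^{-1/2}$, it is bounded by
$$C\int_0^\infty\big(\lambda^{3/2}\eta^{-1/2}e^{-ct\lambda\eta}+\eta e^{-ct\eta^2}\big)d\eta\lesssim\lambda t^{-1/2}+t^{-1}\lesssim\lambda t^{-1/2}.$$
This proves the first bound.

*The bound for $\mathcal P\Gamma$.* Since $\Gamma$ is radial, Gauss's law gives
$$\mathcal P\Gamma(t,x)=\frac x{r^3}\int_0^r\Gamma(t,r')\,r'^2dr'.\tag{16}$$
Hence $|\mathcal P\Gamma|\lesssim rt^{-3/2}$. Integrating (9) in $r$ yields
$$4\pi^2\int_0^r\Gamma\,r'dr'=\Im\int_0^\infty\frac\Pi W\Big(e^{i(st+r)q}-2e^{istq}+\operatorname{sgn}(st-r)e^{i|st-r|q}+2\cdot1_{s<\lambda}\Big)ds.$$
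Each exponential term is $O(t^{-1/2})$. For $s>u_0$ this is Proposition 5 with exponent $m-1$. For $s<u_0$ use $|e^{iyq}|\lesssim\Lambda/\langle y\rangle$, Lemma 2 and Cauchy–Schwarz.

The last term is $O(\lambda)$, because $\Pi/W\in L^1(0,\infty)$ and $|\Im(\Pi/W)|\lesssim s\Lambda^C$ on $(0,u_0)$. Integration by parts in (16) now gives $|\mathcal P\Gamma|\lesssim r^{-1}t^{-1/2}+t^{-1}$. The smaller of the two bounds is $O(t^{-1})$. ∎

By scaling, $\|K(t)\|_\infty\lesssim t^{-2}$ and $\|\mathcal PK(t)\|_\infty\lesssim t^{-1}$. So Proposition 6 also holds for $G$. This is the first assertion of Theorem A.

## 6. The electric field

Normalize $\|h_{\rm in}\|=1$. Fix a smooth $\chi$ equal to one on $[0,1]$ and zero on $[2,\infty)$.

We use two elementary facts. First, a smooth symbol of order $-1$ or lower has kernel $O(|y|^{-2}\langle y\rangle^{-N})$, and one of order $-2$ has kernel $O(|y|^{-1}\langle y\rangle^{-N})$ [8, Chapter VI]. Second, splitting at $|y|=|x|/2$ shows that
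$$\int|y|^{-2}\langle y\rangle^{2-j}\,\mathsf w(t,x-y)^j\,dy\lesssim\mathsf w(t,x)^j\qquad(j>3).\tag{17}$$

For $|\alpha|\le4$ consider the moments
$$\rho_\alpha=\int v^\alpha h_{\rm in}(x-tv,v)\,dv=t^{-3}\int(v^\alpha h_{\rm in})\Big(y,\frac{x-y}t\Big)dy.$$
The second expression with (17), and the first expression for small times, give
$$|\nabla^j\rho_\alpha|\lesssim t^{-3-j}\mathsf w^6\quad(t\ge1,\ j\le2),\qquad|\rho_\alpha|\lesssim\langle x\rangle^{-6}\quad(t\le2).\tag{18}$$
For the second bound, split at $|tv|=|x|/2$ when $|x|\ge1$; the outer part is at most $C(t/|x|)^6t^{-3}$. Also, $\partial_t^j\rho_{\rm f}$ is a linear combination of the $\partial_x^\alpha\rho_\alpha$ with $|\alpha|=j$.

Fix a radial $f_1\in C_c^\infty(\mathbb R^3\setminus\{0\})$ of mass one, and let $f_2=|v|^2f_1$. Then $s^2W_{f_1}-W_{f_2}=1$, which says that
$$\delta_0=-\partial_t^2K_{f_1}+\Delta K_{f_2}.$$
Let $\Gamma_{ij}=K_{f_i}*K_{f_j}*(\delta_0+G)$, and split
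$$\rho_{\rm f}=\chi(t)\rho_{\rm f}+(1-\chi(t))(1-\chi(|D|))\rho_{\rm f}+\rho_{\rm low},\qquad\rho_{\rm low}=(1-\chi(t))\chi(|D|)\rho_{\rm f}.$$
The function $\rho_{\rm low}$ vanishes for $t\le1$. Applying the identity for $\delta_0$ twice gives
$$(\delta_0+G)*\rho_{\rm low}=\Gamma_{11}*\partial_t^4\rho_{\rm low}-2\,\Gamma_{12}*\partial_t^2\Delta\rho_{\rm low}+\Gamma_{22}*\Delta^2\rho_{\rm low}.$$
It follows that $E$ is a finite sum of terms $S$ and $\mathcal K*S$, where $\mathcal K\in\{G,\Gamma_{ij}\}$ and each source is of one of two types:

- **(a)** $S=\mathcal Pg$, where $g$ is supported in $t\le2$, $|g|\lesssim\langle x\rangle^{-6}$ and $|\int g\,dx|\lesssim|\mathcal Q|$.
- **(b)** $|S|\lesssim\langle t\rangle^{-5}\mathsf w^4$.

Indeed, $\chi(t)\rho_{\rm f}$ and all terms in which $\chi(t)$ is differentiated give type (a). The other terms have the form
$$(1-\chi(t))\,\mathcal P(1-\chi(|D|))\Delta^{-1}(\Delta\rho_{\rm f})\qquad\text{or}\qquad(1-\chi(t))\,\mathcal P\partial^2\chi(|D|)(\partial^2\rho_\alpha).$$
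Both multipliers have kernels $O(|y|^{-2}\langle y\rangle^{-2})$. By (17) and (18) these terms are of type (b).

*Proof of (1).* For $t\le1$ we have $\|\mathcal K(t)\|_1\lesssim1$. All sources satisfy $\|S(t)\|_\infty\lesssim\langle t\rangle^{-5}$. This handles the terms $S$, and the part $t-t'\le1$ of each time integral.

For type (b), $\|S(t')\|_1\lesssim\langle t'\rangle^{-2}$. Proposition 6 then gives the bound
$$C\int_0^{t-1}(t-t')^{-3/2}\langle t'\rangle^{-2}dt'\lesssim\langle t\rangle^{-3/2}.$$

For type (a), formula (16) shows that $\mathcal P\mathcal K$ has Lipschitz constant $O(\|\mathcal K\|_\infty)$. Therefore
$$\|\mathcal K*_x\mathcal Pg\|_\infty\lesssim\|\mathcal P\mathcal K\|_\infty\Big|\int g\Big|+\|\mathcal K\|_\infty\int|y||g|\,dy.$$
Proposition 6 completes the proof of (1).

*Proof of (2).* Let $f^0$ and $f_1$ be supported in $|v|\le\Upsilon$. By (1) we may assume $|x|\ge2\Upsilon\langle t\rangle$. For $t'\le t$, the kernel $\mathcal K(t-t')$ is supported in $|y|\le|x|/2$ and has $L^1$ norm $O(\langle t\rangle^{3/2})$, by finite propagation and Proposition 6.

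When $\mathcal Q=0$, both types of source satisfy $|S(t',y)|\lesssim\langle t'\rangle^{-2}|y|^{-3}$. For type (a) this uses $\int g=0$. Hence $|E|\lesssim\langle t\rangle^{3/2}|x|^{-3}$. Theorem A is proved. ∎

## 7. Proof of Theorem B

### The damped kernel

Assume (V). Then $\beta$ is Hölder continuous. So $W$ extends holomorphically off the cut $\{s\in\mathbb R:\kappa\le|s|\le1\}$, and is continuous up to both sides of it.

We have $W<0$ on $[0,\kappa]$ and $\Im W>0$ on $(\kappa,1)$. On $[1,\infty)$, $W$ decreases from $k_*^2$ to $0$. Consequently
$$|k^2-W(s)|\gtrsim\langle k\rangle^2\qquad\text{for }\kappa\le s\le1,\quad k\in\operatorname{supp}(1-\vartheta).\tag{19}$$

The Laplace transform of $\widehat G$ at $z=iks$ is $W/(k^2-W)$. For $k\ne k_*$, close the inversion contour around the cut and the poles. The poles exist only for $k<k_*$, and contribute $-2\varrho\sin(t\tau_*)$. The cut contributes
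$$\frac{ik}\pi\int_{-1}^1e^{ikst}\frac{k^2\beta(s)}{|k^2-W(s)|^2}\,ds=-tk^4\int_{\mathbb R^3}e^{-it\xi\cdot v}\frac{f^0(v)}{|k^2-W(|v|)|^2}\,dv.$$

Use a smooth radial partition to write $f^0=\sum_af^0_a$, with $f^0_a$ vanishing near the other edge. Then $G_{\rm LD}=\sum_a\Delta^2U_a$, where
$$U_a=-t\int\mathcal M_a(x-tv,v)\,dv=-t^{-2}\int\mathcal M_a\Big(y,\frac{x-y}t\Big)dy,\qquad\widehat{\mathcal M}_a(\xi,v)=\frac{(1-\vartheta(k))f^0_a(v)}{|k^2-W(|v|)|^2}.$$

At distance $\delta$ from the edges, $|W^{(j)}|\lesssim\delta^{-j}$ for $1\le j\le4$. To see this, split $\beta$ with a cutoff at scale $\delta/2$ around the point. For the far part, differentiate the Cauchy kernel. For the near part, the $j$-th derivative of the density has support of length $O(\delta)$ and Lipschitz constant $O(\delta^{-j-1})$.

In the ball case, $\Re W$ and $(\Im W)^2$ are even and $C^4$ near $0$, so they define $C^4$ radial functions of $v$. Together with (19), this shows that for $|\alpha|\le4$, the function $\partial_v^\alpha\widehat{\mathcal M}_a(\cdot,v)$ is a symbol of order $-4$ with seminorms $O(\delta^{\gamma_a-|\alpha|})$, where $\delta=||v|-a|$. Likewise $k^4\widehat{\mathcal M}_a-f^0_a(v)$ is a symbol of order $-2$ with seminorms $O(\delta^{\gamma_a})$.

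Let $D_j=\nabla^j$ for $j\le3$, let $D_4=\Delta^2$, and put $d=\langle|x|-at\rangle$. We claim that
$$|D_jU_a(t,x)|\lesssim_Nt^{-2-j}(t/d)^{(j-\gamma_a)_+}\,\mathsf w^N\qquad(t\ge1).\tag{20}$$
Split $\mathcal M_a$ with the cutoff $\chi(4t\delta)$. In the part near the edge, put the derivatives on the first variable. That part is $O_{N'}(t^{-2-\gamma_a}d^{-N'})$ for every $N'$. This suffices because $d\gtrsim1/\mathsf w$.

In the other part, put the derivatives on the second variable. It is bounded by
$$Ct^{-2-j}\int_{|x-y|\le t}|y|^{-2}\langle y\rangle^{-N'}\Big(\frac t{\langle|x-y|-at\rangle}\Big)^{(j-\gamma_a)_+}dy.$$
Here $d\lesssim\langle y\rangle\langle|x-y|-at\rangle$ and $1/\mathsf w\lesssim\langle y\rangle$. This proves (20).

For $t\le1$, the first formula for $U_a$ gives
$$|G_{\rm LD}-K|\lesssim\langle x\rangle^{-N},\qquad\|\langle x\rangle^N\nabla^jU_a\|_1\lesssim1\quad(j\le3).$$
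This and (20) prove (3). Since $\gamma_a>0$, they also give, for all $t>0$,
$$\|\mathsf w^{-6}\nabla U_a(t)\|_1+\|\mathsf w^{-6}\nabla^3U_a(t)\|_1\lesssim1.\tag{21}$$

### The damped field

We have $\mathfrak m=k^2\mathfrak m_1$, with $\mathfrak m_1$ a smooth symbol of order $-2$. Hence
$$E_{\rm LD}=-\nabla\mathfrak m_1(D)\rho_{\rm f}+\sum_a\int_0^t\mathcal I_a(t')\,dt',\qquad\mathcal I_a(t')=\nabla\Delta U_a(t-t')*_x\rho_{\rm f}(t').$$
The first term is $O(\langle t\rangle^{-4}\mathsf w^6)$ by (17) and (18). For $t\le2$, so is the integral, by (21).

Let $t\ge2$. If $t'\ge t/2$, move $\Delta$ onto $\rho_{\rm f}$. Then (18) and (21) give $|\mathcal I_a|\lesssim t^{-5}\mathsf w^6$. Assume now that $t'\le t/2$, and let $\psi_R(y)=\chi(|y|/R)$.

*The region $|x|\ge4t$.* Take $R=|x|/4$. By (20), $\psi_R\rho_{\rm f}$ contributes $O(t^{-5}\mathsf w^6)$ to $\mathcal I_a$. For $(1-\psi_R)\rho_{\rm f}$ use (21), after moving $\Delta$ onto the source if $t'\ge1$. It contributes $O(\langle t'\rangle|x|^{-6})=O(t^{-5}\mathsf w^6)$. Integration in $t'$ gives (4).

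*The region $|x|\le4t$.* Condition (V) persists when $\gamma_a$ is decreased, so we may use (20) with $\gamma=\min(\gamma_a,3)$. It suffices to prove
$$|\mathcal I_a(t')|\lesssim t^{-2-\gamma}(d+t')^{\gamma-3}.\tag{22}$$
Indeed, the integral of the right side over $[0,t]$ is $O(t^{-4}(t/d)^{2-\gamma})$ if $\gamma<2$, is $t^{-4}\log(1+t/d)$ if $\gamma=2$, and is $O(t^{-4})$ if $\gamma>2$.

For $t'\le1$, (18) and (20) give $|\mathcal I_a|\lesssim t^{-2-\gamma}d^{\gamma-3}\int\langle y\rangle^{-3-\gamma}dy$, which is (22).

For $t'\ge1$, take $R=\max(t',d/6)$. Write $3-\gamma=n+\theta$ with $n\in\{0,1,2\}$ and $0\le\theta<1$. Put $d'(y)=\langle|x-y|-a(t-t')\rangle$. By (20),
$$|\nabla^{3-n}U_a(t-t',x-y)|\lesssim t^{-2-\gamma}\,d'(y)^{-\theta}.$$
Polar coordinates about $x$ give $\int_{|y|\le R'}d'^{-\theta}dy\lesssim R'^{\,3-\theta}$ for $R'\ge1$.

Move $n$ derivatives onto $(1-\psi_R)\rho_{\rm f}$ and sum over dyadic annuli. By (18), this part contributes at most
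$$Ct^{-2-\gamma}\,t'^{\,3-n}R^{-3-\theta}\lesssim t^{-2-\gamma}R^{\gamma-3}.$$
If $R=t'$, the same argument applies to $\psi_R\rho_{\rm f}$. If $R=d/6$, then $d'\ge d-2R-t'\ge d/2$ on the support of $\psi_R$, and we use (20) with $j=3$ and $\|\rho_{\rm f}\|_1\lesssim1$. This proves (22), and hence (4).

### The wave parts

Assume (U) as well. For $t\ge1$, (3) gives $|G_{\rm LD}|\lesssim t^{-2}\mathsf w^N$. The bound for $G_{\rm wave}=G-G_{\rm LD}$ follows from Theorem A and finite propagation. For $t\le1$, $\widehat G_{\rm wave}$ has fixed compact support and bounded derivatives of every order, which gives the same bound.

Finally, (4) gives $|E_{\rm LD}|\lesssim\langle t\rangle^{-2}\mathsf w^6$. So $E_{\rm wave}=E-E_{\rm LD}$ satisfies (2). ∎

## 8. Sharpness and the relativistic system

*Proof of Theorem C.* Let $f^0$ have compact support. Consider an interval of $s>0$ that is disjoint from $\operatorname{supp}F$ and on which $W>0$. There $W$ is analytic, and direct differentiation gives $W'<0$ and $(s^2W)'<0$.

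The relations $k=\sqrt{W(s)}$ and $\tau=ks$ therefore define an analytic branch of simple poles $z=i\tau(k)$ of the transform of $G$. With $y=W^{-1/2}$,
$$\tau'(k)=s-\frac y{y'}=\frac{(s^2W)'}{sW'}>0,\qquad\frac d{ds}\,\tau'(k)=\frac{yy''}{y'^2}.\tag{23}$$

Suppose that $\tau'(k)-\tau'(k_0)$ vanishes at $k_0$ to the finite order $n-1$. We claim that $\|G(t)\|_\infty$ is not $o(t^{-1-1/n})$.

Assume that it is. Then $G$ is tempered, and $\|\psi*G(t)\|_\infty=o(t^{-1-1/n})$ for every Schwartz function $\psi(t,x)$. Choose $\psi$ radial in $x$, with Fourier transform supported near $\{\tau=\tau(k_0),\ |\xi|=k_0\}$ and nonzero on that set. On this support the transform of $G$ is a simple pole plus a smooth function. Hence, as $t\to\infty$,
$$\psi*G(t,x)=\frac1r\int c(k)\sin(kr)\,e^{it\tau(k)}\,dk+O(t^{-2}),$$
where $c$ is smooth, supported near $k_0$, and $c(k_0)\ne0$.

At $r=t\tau'(k_0)$ there is exactly one stationary point, and it has order $n$. By stationary phase [8, Chapter VIII], the modulus of $\psi*G$ there is comparable to $t^{-1-1/n}$. This contradiction proves the claim.

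(a) For large $s$, $y=s-\frac1{2s}\int|v|^2f^0+O(s^{-3})$ is a convergent Laurent expansion. So $y''\ne0$, and the claim applies with $n=2$.

(b) Consider $W_0(s)=\frac12\big((s^2-1)^{-1}+(s^2-4)^{-1}\big)$ on $(1,\sqrt{5/2})$. It is positive, with a simple pole at the left end and a simple zero at the right end. Thus $(W_0^{-1/2})''$ tends to $-\infty$ at the left end and to $+\infty$ at the right end. It takes both signs on some compact subinterval.

Choose a smooth equilibrium with mass $1/2$ in each of two thin shells around $|v|=1$ and $|v|=2$. Then $W$ is $C^2$-close to $W_0$ on that subinterval, so $y''$ changes sign. By (23) and analyticity, the claim applies with a finite $n\ge3$. ∎

*Proof of Corollary D.* We use the correspondence of [6, Section 6.2] in the reverse direction. Push the relativistic equation forward under the map $\mathbf p\mapsto v=\mathbf p/\langle\mathbf p\rangle$ from momentum to velocity. This preserves the density and the field. It gives the classical equation, provided that the gradient of the momentum profile $\Phi$ is pushed forward to $\nabla f^0$.

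By the layer-cake formula, $\Phi=\int1_{\{|\mathbf p|<P\}}\,d\omega(P)$ for a positive measure $\omega$ with $\int(1+P^3)\,d\omega<\infty$. Comparing the areas of spheres shows that $\nabla1_{\{|\mathbf p|<P\}}$ is pushed forward to $\langle P\rangle^2\,\nabla1_{\{|v|<P/\langle P\rangle\}}$. So we may take
$$f^0(v)=\int\langle P\rangle^2\,1_{\{|v|<P/\langle P\rangle\}}\,d\omega(P).$$
This function is bounded, radially nonincreasing and supported in the unit ball. A dilation of $(t,x)$ normalizes its mass. It then satisfies (U), and Theorem A applies. ∎

## References

1. J. Bedrossian, N. Masmoudi, C. Mouhot, *Linearized wave-damping structure of Vlasov–Poisson in $\mathbb R^3$*, arXiv:2007.08580.
2. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
3. D. Han-Kwan, T. T. Nguyen, F. Rousset, *On the linearized Vlasov–Poisson system on the whole space around stable homogeneous equilibria*, Comm. Math. Phys. 387 (2021), 1405–1440.
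4. D. Han-Kwan, T. T. Nguyen, F. Rousset, *Linear Landau damping for the Vlasov–Maxwell system in $\mathbb R^3$*, arXiv preprint, 2024.
5. A. D. Ionescu, B. Pausader, X. Wang, K. Widmayer, *On the stability of homogeneous equilibria in the Vlasov–Poisson system on $\mathbb R^3$*, arXiv:2305.11166.
6. H. Li, Q.-H. Nguyen, Z. Xue, *Pointwise wave–damping for linearized Vlasov–Poisson: compactly supported radial equilibria and relativistic applications*, arXiv:2610.26600.
7. T. T. Nguyen, *Landau damping and survival threshold*, arXiv:2305.08672.
8. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
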